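\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\monus}{\mathbin{\dot-}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\abs}[2]{\lambda {#1}\,.\,{#2}}
\newcommand{\Abs}[2]{\Lambda {#1}\,.\,{#2}}
\newcommand{\pair}[2]{\langle {#1},{#2}\rangle}
\newcommand{\pL}{\mathsf{L}}
\newcommand{\pR}{\mathsf{R}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\suc}{\mathsf{suc}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\cond}{\mathsf{cond}}
\newcommand{\beq}{\mathrel{{=}_\beta}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\begin{document}

\title{A Short Proof for the Elementary Fragment\\
  of Second-Order Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

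\maketitle

\begin{abstract}
  A short proof is given of the theorem of Aehlig and Johannsen that a
  stratified fragment of System $F$ represents exactly the elementary
  recursive functions. For completeness, all numbers are kept in one
  type and all recursions are driven by one numeral. For soundness,
  type variables are given weights such that instantiation never raises
  the degree of a type. The usual normalization argument for simple
  types then applies, at all levels at once.
\end{abstract}

\section{Introduction and Related Work}

One way to describe a complexity class without mentioning machines is
to restrict type instantiation in the second-order lambda calculus,
System $F$. Leivant~\cite{leiv91} showed that finitely stratified
instantiation yields the Grzegorczyk class $\mathfrak E_4$. Aehlig and
Johannsen~\cite{aj} obtained the class $\mathfrak E_3$ of Kalm\'ar
elementary functions from a stratified system in which a quantified
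variable is instantiated only by a closed type or, at the lowest level,
by a product of variables.

Their proof is the only one known to us. Its completeness part stores
numbers in an infinite hierarchy of types, with casts in both directions
and a subtraction at every stage. Its soundness part first removes the
upper level of quantification by means of the strong normalization of
System $F$. It continues with a calculus indexed by heights and
cut-ranks, an inversion lemma, a reduction of the cut-rank, and a second
elimination procedure that deals with pairs.

Here we prove the same theorem without any of these devices. Each
direction rests on one observation. For completeness, a recursion need
not be driven by its own argument: it can be unfolded some sufficiently
large number of times, while the argument is merely decremented and
tested for zero. Intermediate results therefore never change their type.
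For soundness, a derivation contains only finitely many instantiations,
and each type variable can be given a weight that pays in advance for
all its instances. Quantifiers then behave like the other connectives.
Pairs fit into the same argument if the product doubles the degree of a
type instead of adding one to it.

The remaining ingredients are known. The basic arithmetic terms and the
use of a large auxiliary numeral are taken from~\cite{aj}, where
Simmons~\cite{simmons} is cited for a related statement. Unfolding a
recursion into finite approximations is familiar from Kleene's first
recursion theorem. Restricted iteration at higher types was used to
capture the elementary functions by Leivant~\cite{leiv94} and by
Beckmann and Weiermann~\cite{bw}. Normalization by degrees of redexes
goes back to Turing~\cite{gandy}. We follow its version with complete
developments~\cite{tak,al}, as presented for simple types, together with
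the size estimate, by Nguy\~{\^e}n~\cite[Section~2.1]{nguyen}.

Closest to our weights is the pure type system of Sokolov and
Kuklev~\cite{sk}. Its sorts are ranks, so that a type variable ranges
over types of a given rank, and normalization at bounded rank is
elementary. There the ranks are prescribed by the typing rules, and
there are no primitive pairs. In the system studied here a level
contains types of unbounded rank, and the weights are extracted from the
individual derivation.

\section{Definitions}

The \emph{elementary} functions are generated from zero, the
projections, successor, addition, multiplication and
$x\monus y=\max(x-y,0)$ by composition, bounded sums
$\sum_{i<m}g(i,\vec n)$ and bounded products $\prod_{i<m}g(i,\vec n)$.
Put $2_0(n)=n$ and $2_{r+1}(n)=2^{2_r(n)}$. We use two textbook facts
about this class~\cite{clote,rose}, both of which are also used
in~\cite{aj}. Every elementary function of $\vec n$ is bounded by
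$2_r(\sum\vec n)$ for some fixed $r$, and every function computed by a
Turing machine within an elementary time bound is elementary.

\paragraph{The system.}
We recall the calculus of~\cite{aj}. Its terms are untyped:
\[
  r,s ::= x \mid \abs xr \mid rs \mid \pair rs \mid r\pL \mid r\pR\;.
\]
Each type variable has a level in $\N$, and $\alpha_n$ stands for a
variable of level $n$. Bound variables are renamed only within their
level.

\begin{definition}
  The types $\tau_n$ of level $n$ and the flat types $\varphi$ are
  \[
    \tau_n ::= \alpha_n \mid \tau_n\to\tau_n \mid \tau_n\times\tau_n
      \mid \forall\alpha_k.\tau_k\;,
    \qquad
    \varphi ::= \alpha_0 \mid \varphi\times\varphi\;,
  \]
  subject to $k<n$ and $\FV(\tau_k)\subseteq\{\alpha_k\}$.
\end{definition}

Thus all variables occurring in a closed type of level $n$ have level
less than $n$. In particular, no type of level $0$ is closed.

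\paragraph{Contexts and Judgments.}
A context $\Gamma$ assigns types to finitely many term variables. The
axioms are $\Gamma\vdash x:\tau$ for $x:\tau$ in $\Gamma$. Arrows and
products have the rules
\begin{gather*}
  \frac{\Gamma,x:\sigma\vdash r:\tau}{\Gamma\vdash\abs xr:\sigma\to\tau}
  \qquad
  \frac{\Gamma\vdash r:\sigma\to\tau\quad\Gamma\vdash s:\sigma}
       {\Gamma\vdash rs:\tau}
  \\[1ex]
  \frac{\Gamma\vdash r:\sigma\quad\Gamma\vdash s:\tau}
       {\Gamma\vdash\pair rs:\sigma\times\tau}
  \qquad
  \frac{\Gamma\vdash r:\sigma\times\tau}{\Gamma\vdash r\pL:\sigma}
  \qquad
  \frac{\Gamma\vdash r:\sigma\times\tau}{\Gamma\vdash r\pR:\tau}
\end{gather*}
and the quantifier has the rules
\[
  (\forall I)\;
  \frac{\Gamma\vdash r:\tau_k}{\Gamma\vdash r:\forall\alpha_k.\tau_k}
  \quad\text{if }\alpha_k\notin\FV(\Gamma)\;,
  \qquad
  (\forall E)\;
  \frac{\Gamma\vdash r:\forall\alpha_k.\tau_k}
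       {\Gamma\vdash r:\tau_k[\alpha_k:=\sigma]}\;.
\]
The last rule is permitted in two cases:
\begin{itemize}
\item[$(\forall E^1)$] $\sigma$ is closed and has level at most $k$;
\item[$(\forall E^2)$] $k=0$ and $\sigma$ is flat.
\end{itemize}
Only levels up to $2$ are considered in~\cite{aj}, and types of
different levels are occasionally joined by an arrow there. Neither
convention matters below. Section~3 needs no higher levels and no mixed
types, and Section~4 tolerates both.

\paragraph{Reductions.}
We write $r\leadsto s$ if $s$ is reached from $r$ by zero or more of the
conversions
\[
  (\abs xr)s\mapsto r[x:=s]\;,\qquad
  \pair rs\pL\mapsto r\;,\qquad
  \pair rs\pR\mapsto s\;,
\]
applied to any subterms, and $\beq$ for the equivalence this generates.
Reduction is confluent~\cite{klop}, so a term is $\beta$-equal to at most
one normal term.

\paragraph{Statement of the main result.}
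Let $\tau^*:=(\tau\to\tau)\to\tau\to\tau$ and
$\nat_i:=\forall\alpha_i.\alpha_i^*$. The Church numeral
$\num n:=\abs{sz}{s^nz}$ has all these types. We call
$f\colon\N^k\to\N$ \emph{representable} if some term $t$ satisfies
\[
  \vdash t:\nat_1^k\to\nat_0
  \qquad\text{and}\qquad
  t\,\num{\vec n}\beq\num{f(\vec n)}\quad\text{for all }\vec n\in\N^k\;.
\]
The theorem of Aehlig and Johannsen, Corollary~\ref{char} below, says
that a function is representable if and only if it is elementary.

\paragraph{Notation.}
The type $\sigma^k\to\tau$ is $\sigma\to\cdots\to\sigma\to\tau$ with $k$
arguments, and $t\,\num{\vec n}$ abbreviates
$t\,\num{n_1}\ldots\num{n_k}$. Lists may be empty.

\section{Completeness}

In this section we represent the elementary functions. All arithmetic is
done in the type $\nat_0$, starting from three terms:
\[
\begin{array}{lclcl}
  \suc &:=& \abs{xsz}{s(xsz)} &:& \nat_0\to\nat_0\\[.5ex]
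  \pred &:=&
    \abs{xsz}{\bigl(x\,(\abs p{\pair{s(p\pL)}{p\pL}})\,\pair zz\bigr)\pR}
    &:& \nat_0\to\nat_0\\[.5ex]
  \cond &:=& \abs{xyy'sz}{x\,(\abs v{y'sz})\,(ysz)}
    &:& \nat_0^3\to\nat_0
\end{array}
\]
To type them, take $s:\alpha_0\to\alpha_0$ and $z:\alpha_0$. Instantiate
the number arguments by $(\forall E^2)$, with $\alpha_0\times\alpha_0$
in $\pred$ and with $\alpha_0$ elsewhere. After $s$ and $z$ have been
abstracted, the context contains only closed types, so $(\forall I)$
applies.

The iteration in $\pred$ produces $\pair{s^nz}{s^{n\monus1}z}$ after $n$
steps. Hence for all $m,n\in\N$ and every term $t$ we have
\begin{align*}
  \suc\,\num n&\beq\num{n+1}\;,&
  \cond\,\num0\,\num m\,t&\beq\num m\;,\\
  \pred\,\num n&\beq\num{n\monus1}\;,&
  \cond\,\num{n+1}\,t\,\num m&\beq\num m\;.
\end{align*}

Fix a variable $u$, which will serve as the clock for all recursions.
For a term $F$ and $L\in\N$, write $F_L$ for $F[u:=\num L]$.

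\begin{lemma}\label{clock}
  For every elementary $f\colon\N^k\to\N$ there are a term $F$ and an
  elementary function $b_f$ such that
  \[
    u:(\nat_0\to\nat_0)^*\vdash F:\nat_0^k\to\nat_0
  \]
  and $F_L\,\num{\vec n}\beq\num{f(\vec n)}$ whenever
  $L\geq b_f(\vec n)$.
\end{lemma}

Completeness follows by building a large enough clock from the inputs.
We do this first and prove the lemma afterwards.

\begin{theorem}\label{complete}
  Every elementary function is representable.
\end{theorem}

\begin{proof}
  Take $F$ and $b_f$ from the lemma. In the context
  $x_1:\nat_1,\ldots,x_k:\nat_1$ define
  \[
    E_0:=\abs{sz}{x_1s(\cdots(x_ksz)\cdots)}\;,\qquad
    E_{r+1}:=\abs{sz}{E_r\,\num2\,s\,z}\;.
  \]
  Each $E_r$ has type $\sigma^*$ for every closed $\sigma$ of level $1$.
  For $E_0$ this follows from $(\forall E^1)$, and the induction step
  uses $E_r$ at the type $(\sigma\to\sigma)^*=\sigma^*\to\sigma^*$.
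  Induction on $m$ gives $\num m\,\num2\,s\,z\beq s^{2^m}z$, and so
  $E_r[\vec x:=\num{\vec n}]\beq\num{2_r(\sum\vec n)}$.

  Choose $r$ such that $b_f(\vec n)\leq2_r(\sum\vec n)$ for all
  $\vec n$. The term $x_i\,\suc\,\num0$ has type $\nat_0$ by
  $(\forall E^1)$, and $\num n\,\suc\,\num0\beq\num n$. Therefore $f$ is
  represented by
  \[
    \abs{\vec x}{(\abs uF)\,E_r\,(x_1\,\suc\,\num0)\ldots
      (x_k\,\suc\,\num0)}\;.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of the Lemma]
  Addition, multiplication, predecessor, modified subtraction, bounded
  sums and bounded products all have their usual definitions by
  primitive recursion. So every elementary function is obtained from
  zero, successor and projections by a sequence of compositions and
  primitive recursions in which \emph{every function is elementary}. We
  use induction along such a sequence. For the initial functions take
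  $\num0$, $\suc$ and $\abs{\vec x}{x_i}$, with the bound $0$.

  For a composition $f(\vec n)=g(h_1(\vec n),\ldots,h_m(\vec n))$, let
  $G,H^1,\ldots,H^m$ be the terms given by the induction hypothesis. The
  claim holds with
  \begin{align*}
    F&:=\abs{\vec x}{G\,(H^1\vec x)\ldots(H^m\vec x)}\;,\\
    b_f(\vec n)&:=b_g(h_1(\vec n),\ldots,h_m(\vec n))
       +b_{h_1}(\vec n)+\cdots+b_{h_m}(\vec n)\;.
  \end{align*}

  For a recursion $f(0,\vec n)=g(\vec n)$,
  $f(i+1,\vec n)=h(i,f(i,\vec n),\vec n)$, let $G$ and $H$ be the terms
  for $g$ and $h$, and put
  \begin{align*}
    \Phi&:=\abs{wy}{\cond\;y\;(G\,\vec x)\;
       \bigl(H\,(\pred\,y)\,(w\,(\pred\,y))\,\vec x\bigr)}\;,\\
    F&:=\abs{y\vec x}{u\,\Phi\,(\abs v{G\,\vec x})\,y}\;,\\
    b_f(m,\vec n)&:=m+b_g(\vec n)+\sum_{i<m}b_h(i,f(i,\vec n),\vec n)\;.
  \end{align*}
  If the $\vec x$ have type $\nat_0$, then $\Phi$ has type
  $(\nat_0\to\nat_0)\to\nat_0\to\nat_0$, so $F$ has the required type.
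  The function $b_f$ is elementary because $f$, $b_g$ and $b_h$ are.

  Let $L\geq b_f(m,\vec n)$, and let $W_j$ be the term
  $\Phi^j(\abs v{G\,\vec x})$ with $\num L$ substituted for $u$ and
  $\num{\vec n}$ for $\vec x$. We show by induction on $j$ that
  \[
    W_j\,\num i\beq\num{f(i,\vec n)}\qquad\text{for all }i\leq\min(j,m)\;.
  \]
  For every $j$ we have
  $W_j\,\num0\beq G_L\,\num{\vec n}\beq\num{g(\vec n)}$. If
  $i+1\leq\min(j+1,m)$, then
  \[
    H_L\,\num i\,(W_j\,\num i)\,\num{\vec n}
    \beq H_L\,\num i\;\num{f(i,\vec n)}\;\num{\vec n}
    \beq\num{f(i+1,\vec n)}
  \]
  by the induction hypothesis and the choice of $L$. This is the branch
  that $\cond$ selects in $W_{j+1}\,\num{i+1}$, which completes the
  induction. Since $L\geq m$, we conclude that
  $F_L\,\num m\,\num{\vec n}\beq W_L\,\num m\beq\num{f(m,\vec n)}$.
\end{proof}

\section{Soundness}

In this section we evaluate a typed term on numerals in elementary time.
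The algorithm contracts all redexes simultaneously and repeats this
until none is left. To analyse it, suppose that \emph{weights}
$w_0,w_1,\ldots\in\N$ are given, and define the \emph{degree} of a type
by
\begin{align*}
  \deg\alpha_k&:=w_k\;,&
  \deg(\sigma\to\tau)&:=1+\max(\deg\sigma,\deg\tau)\;,\\
  \deg(\forall\alpha.\tau)&:=1+\deg\tau\;,&
  \deg(\sigma\times\tau)&:=2\cdot\max(\deg\sigma,\deg\tau)\;.
\end{align*}
All the operations used here are monotone, so
\begin{equation}\label{mono}
  \deg\sigma\leq\deg\alpha
  \quad\text{implies}\quad
  \deg(\tau[\alpha:=\sigma])\leq\deg\tau\;.
\end{equation}

We write derivations as \emph{explicit terms}, that is, as the
well-typed terms of Church-style System $F$ with products:
\[
  r,s ::= x \mid
  \underbrace{\abs{x^\sigma}r\mid\pair rs\mid\Abs\alpha r}
    _{\text{introductions}} \mid
  \underbrace{rs\mid r\pL\mid r\pR\mid r\sigma}_{\text{eliminations}}\;.
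\]
Here $\Abs\alpha r$ records a generalization and $r\sigma$ an
instantiation, and there is the additional conversion
$(\Abs\alpha r)\sigma\mapsto r[\alpha:=\sigma]$. In a given context each
subterm occurrence has a unique type, and conversions preserve types.
Erasing all type information turns a reduction of explicit terms into a
reduction $\leadsto$ of untyped ones.

In each of the four eliminations we call $r$ the \emph{main part}. By
typing, an elimination is a redex exactly if its main part is an
introduction. The \emph{degree of a redex} is the degree of the type of
its main part.

\begin{definition}
  An explicit term is \emph{admissible} if $\deg\sigma\leq\deg\alpha$
  for each of its subterms $r\sigma$, where $\forall\alpha.\tau$ is the
  type of $r$.
\end{definition}

The restrictions on $(\forall E)$ enter the soundness proof only through
the following observation.

\begin{proposition}\label{weights}
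  If $\vdash t:\tau$, then for suitable weights $t$ is the erasure of an
  admissible term of type $\tau$ without free term variables.
\end{proposition}

\begin{proof}
  Write a derivation of $\vdash t:\tau$ as an explicit term. Put
  $w_0:=0$. Then flat types have degree $0$, which takes care of
  $(\forall E^2)$. The rule $(\forall E^1)$ cannot occur with $k=0$.
  For $k=1,2,\ldots$ in turn, consider the finitely many types that the
  derivation substitutes for variables of level $k$. They are closed and
  of level at most $k$, so their degrees depend only on
  $w_0,\ldots,w_{k-1}$. Let $w_k$ be an upper bound for these degrees.
\end{proof}

Conversions preserve admissibility. Indeed, the only one that changes
any type argument is $(\Abs\alpha r)\sigma\mapsto r[\alpha:=\sigma]$. By
\eqref{mono} it does not raise the degree of a type argument in $r$, and
the bound variable which that argument instantiates keeps its level.

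The \emph{complete development} $t^\circ$ of an explicit term $t$ is
defined for redexes by
\begin{align*}
  ((\abs{x^\sigma}r)s)^\circ&:=r^\circ[x:=s^\circ]\;,&
  (\pair rs\pL)^\circ&:=r^\circ\;,\\
  ((\Abs\alpha r)\sigma)^\circ&:=r^\circ[\alpha:=\sigma]\;,&
  (\pair rs\pR)^\circ&:=s^\circ\;.
\end{align*}
For any other term, keep the outermost constructor and develop the
immediate subterms; in particular $x^\circ:=x$. Clearly $t$ reduces to
$t^\circ$. So $t^\circ$ has the type of $t$, and it is admissible if $t$
is.

Let $|t|$ be the number of nodes in the syntax tree of $t$, including
those of the types written in $t$. Then
\begin{equation}\label{size}
  |t^\circ|\leq2^{|t|}
\end{equation}
by induction on $t$. For redexes use $|r[x:=s]|\leq|r|\cdot|s|$ and
$|r[\alpha:=\sigma]|\leq|r|\cdot|\sigma|$. For the other terms use
$1+2^a+2^b\leq2^{1+a+b}$, which holds for $a\geq1$ and $b\geq0$.

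\begin{lemma}[Degree reduction]\label{reduce}
  If $t$ is admissible and all its redexes have degree at most $d$, then
  all redexes of $t^\circ$ have degree at most $d\monus1$.
\end{lemma}

\begin{proof}
  Put $e:=d\monus1$. We first note that
  \begin{equation}\label{small}
    \text{the type of every redex in $t$ has degree at most $e$.}
  \end{equation}
  If the main part has an arrow type, this is immediate. For a product
  type it follows from $\lfloor d/2\rfloor\leq e$. For a redex
  $(\Abs\alpha r)\sigma$ with $r$ of type $\tau$, admissibility and
  \eqref{mono} give
  $\deg(\tau[\alpha:=\sigma])\leq\deg\tau<\deg(\forall\alpha.\tau)\leq d$.

  Now we argue by induction on $t$.

  Suppose that $t$ is not a redex. The induction hypothesis covers all
  redexes of $t^\circ$ other than $t^\circ$ itself. If $t^\circ$ is a
  redex, then $t$ is an elimination whose main part $r$ is not an
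  introduction, although $r^\circ$ is. Only a redex can change its
  outermost constructor under development, so $r$ is a redex. By
  \eqref{small} the common type of $r$ and $r^\circ$ has degree at most
  $e$, as required.

  Suppose that $t=(\abs{x^\sigma}r)s$. A redex of $r^\circ[x:=s^\circ]$
  either comes from a redex of the same degree in $r^\circ$ or
  $s^\circ$, or it comes from an elimination in $r^\circ$ with main part
  $x$. In the first case the induction hypothesis applies. In the second
  case its degree is $\deg\sigma<d$.

  Suppose that $t=(\Abs\alpha r)\sigma$. Every redex of
  $r^\circ[\alpha:=\sigma]$ comes from a redex of $r^\circ$, and by
  \eqref{mono} its degree has not increased. So the induction hypothesis
  suffices. It also settles the remaining cases $t=\pair rs\pL$ and
  $t=\pair rs\pR$.
\end{proof}

The soundness theorem now follows for inputs and outputs of arbitrary
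levels. As in~\cite{aj}, the output $\abs ss$ is read as the number $1$.

\begin{theorem}\label{sound}
  If $\vdash t:\nat_i^k\to\nat_j$, then there is an elementary function
  $f$ such that for every $\vec n$ either
  $t\,\num{\vec n}\leadsto\num{f(\vec n)}$, or
  $t\,\num{\vec n}\leadsto\abs ss$ and $f(\vec n)=1$.
\end{theorem}

\begin{proof}
  Fix weights and an admissible term $T$ for $t$ by
  Proposition~\ref{weights}. Given $\vec n$, put
  \[
    U_0:=T\,\widehat{n_1}\ldots\widehat{n_k}\;,\qquad
    U_{m+1}:=U_m^\circ\;,
  \]
  where
  $\widehat n:=\Abs{\alpha_i}{\abs{s^{\alpha_i\to\alpha_i}z^{\alpha_i}}{s^nz}}$.
  These numerals contain neither type applications nor redexes. Hence
  $U_0$ is admissible, and its only redexes are those of $T$ and possibly
  $T\,\widehat{n_1}$. Their degrees are bounded by a number $d$ that does
  not depend on $\vec n$. Also $|U_0|=c+2\sum\vec n$ for a constant $c$.
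  So $B:=2_d(|U_0|)$ is an elementary function of $\vec n$.

  By \eqref{size}, the terms $U_0,\ldots,U_d$ have size at most $B$. By
  Lemma~\ref{reduce}, all redexes from $U_d$ onwards have degree $0$.
  They are projections, since arrow types and quantified types have
  positive degree, and contracting a projection shortens a term. Thus
  from $U_d$ onwards the size strictly decreases until a normal term is
  reached. It follows that $|U_m|\leq B$ for all $m$ and that $U_{d+B}$
  is normal. Computing one development by its defining recursion takes
  at most $B$ calls, each handling terms of size at most $2^B$. Hence
  $U_{d+B}$ is found in time $2^{O(B)}$.

  It remains to read off the result. A normal term that is not an
  introduction is a variable followed by zero or more eliminations. As
  $U_{d+B}$ has type $\nat_j$ and no free term variables, it has the form
  $\Abs\alpha{\abs{s^{\alpha\to\alpha}}r}$, where $r$ is $s$ or
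  $\abs{z^\alpha}{r'}$. A normal term of type $\alpha$ in the variables
  $s$ and $z$ is either $z$ or $s$ applied to another such term, so
  $r'=s^pz$ for some $p$. Put $f(\vec n):=1$ if $r=s$, and
  $f(\vec n):=p$ otherwise. Then $f$ is computable in elementary time,
  and erasing the types in the reduction from $U_0$ to $U_{d+B}$ gives
  the claim.
\end{proof}

If $t$ represents a function, then by confluence that function is the
$f$ of Theorem~\ref{sound}. The converse inclusion is
Theorem~\ref{complete}.

\begin{corollary}[Aehlig and Johannsen]\label{char}
  A function is representable if and only if it is elementary.
\end{corollary}

The proof also shows why closedness matters in $(\forall E^1)$. If
$\alpha_1$ could be instantiated by $\alpha_1\to\alpha_1$, its weight
would have to satisfy $w_1+1\leq w_1$, and Theorem~\ref{sound} would in
fact fail. The term $X:=\abs{xsz}{x\,\num2\,s\,z}$ would have type
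$\nat_1\to\nat_1$, and $\abs y{y\,X\,\num1}$, of type
$\nat_2\to\nat_1$, would compute the non-elementary function
$n\mapsto2_n(1)$.

\end{document}
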